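\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{Sign}}
\newcommand{\Disc}{\operatorname{Disc}}

\begin{document}

\title[Signs of Elliptic Divisibility Sequences]
{A Short Proof of the Sign Formula for Elliptic Divisibility Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman and Stephens determined the signs in a nonsingular elliptic
divisibility sequence $(W_n)$ by means of the product expansion of the
Weierstrass $\sigma$-function. We give a shorter proof that needs no
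formula for $W_n$. The sign of $W_{n-1}W_{n+1}$ records whether a point
$nP$ on a real cubic lies to the left or to the right of $P$, and this is
decided by comparing two cosines. We also shorten the deduction that
$(|W_n|)$ does not count the periodic points of any map.
\end{abstract}

\maketitle

\section*{Introduction}

A sequence of integers $(W_n)$ is a \emph{divisibility sequence} if $W_m$
divides $W_n$ whenever $m$ divides $n$. Ward~\cite{Ward} introduced the
following class of such sequences, modeled on the division polynomials of
an elliptic curve.

\begin{definition}
A divisibility sequence $(W_n)_{n\ge0}$ is \emph{elliptic}, or an EDS, if
\begin{equation}\label{eq:rec}
  W_{m+n}W_{m-n}=W_{m+1}W_{m-1}W_n^2-W_{n+1}W_{n-1}W_m^2
\end{equation}
for all $m\ge n\ge1$. As in~\cite{SS}, we always take $W_0=0$ and $W_1=1$.
The \emph{inverse} of $(W_n)$ is the EDS $\bigl((-1)^{n-1}W_n\bigr)$.
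\end{definition}

\begin{example}\label{ex:37}
The point $(0,0)$ on the curve $y^2+y=x^3-x$ gives the EDS whose terms,
from $W_1$ on, are
\[
  1,\ 1,\ -1,\ 1,\ 2,\ -1,\ -3,\ -5,\ 7,\ -4,\ -23,\ 29,\ \dots.
\]
\end{example}

Silverman and Stephens~\cite{SS} discovered that the irregular signs in
such a sequence are governed by a rotation of the circle. The purpose of
this note is to give a simple proof of their theorem. (See
Section~\ref{sec:prelim} for the meaning of ``nonsingular,'' and
Remark~\ref{rem:zero} for the hypothesis $W_n\ne0$, which is implicit
in~\cite{SS}.)

\begin{theorem}[Silverman--Stephens]\label{thm:intro}
Let $(W_n)$ be a nonsingular EDS with $W_n\ne0$ for $n\ge1$. There is an
irrational real number $\beta$ such that, after passing to the inverse
sequence if necessary, one of the following holds for all $n\ge1$:
\begin{align}
  \sign(W_n)&=(-1)^{\lfloor n\beta\rfloor},\label{eq:I}\\
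  \sign(W_n)&=\begin{cases}
     (-1)^{\lfloor n\beta\rfloor+n/2}&\text{for even $n$,}\\
     (-1)^{(n-1)/2}&\text{for odd $n$.}
  \end{cases}\label{eq:II}
\end{align}
\end{theorem}

Theorem~\ref{thm:main} below is the precise form \cite[Theorem~4]{SS},
which specifies $\beta$ and says which formula applies. We prove it for
sequences of real numbers.

The proof in~\cite{SS} starts from Ward's theorem that
$W_n=\sigma(nz)/\sigma(z)^{n^2}$. It expands $\sigma$ as an infinite
product, shows that a scaling constant is real, and counts negative
factors in three cases. Akbary, Kumar and Yazdani~\cite{AKY} follow the
same method in extending the theorem to elliptic nets. We use none of
these steps. We start instead from the identity
\begin{equation}\label{eq:key}
  \frac{W_{n-1}W_{n+1}}{W_n^2}=x(P)-x(nP),
\end{equation}
where $P$ is a point on a real elliptic curve, and we prove it by drawing
chords through $P$. Each component of the real curve is a circle, and on
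it $x$ is a monotone function of the cosine of the angle. So when $P$ is
on the identity component, \eqref{eq:key} has the sign of
\begin{equation}\label{eq:trig}
  \cos2\pi\beta-\cos2\pi n\beta
   =2\sin\bigl(\pi(n-1)\beta\bigr)\sin\bigl(\pi(n+1)\beta\bigr),
\end{equation}
and therefore, up to inversion, $W_n$ has the sign of $\sin\pi n\beta$.
This is~\eqref{eq:I}. The same comparison on the other component
gives~\eqref{eq:II}.

The ingredients are known, and our contribution is only this way of
combining them. Identity~\eqref{eq:key} is classical for division
polynomials. Shipsey~\cite{Shipsey} used it as a recursive rule for
choosing signs; her rule is recalled in \cite[\S3]{SS} and in~\cite{AKY},
and our proof amounts to solving it in closed form. Algebraic
constructions of the curve attached to a sequence are due to
Shipsey~\cite{Shipsey}, Swart~\cite{Swart} and Stange~\cite{Stange}. Ours
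is a variant, based on a relation found in van der Poorten and
Swart~\cite[Proposition~1]{PS}. The monotonicity is the familiar behavior
of $\wp$ around a rectangle of half-periods \cite[Chapter~XX]{WW}. We
prove all that we need, apart from the basic facts about Weierstrass
equations and their group law \cite[III.1--2]{AEC} and the real
uniformization in terms of which the precise theorem is stated.

Silverman and Stephens applied their formula to dynamics. Call a sequence
$(U_n)_{n\ge1}$ \emph{realizable} if there is a self-map of some set whose
$n$th iterate has exactly $U_n$ fixed points for every $n$. In
Section~\ref{sec:real} we shorten this application as well.

\begin{theorem}[Silverman--Stephens]\label{thm:real}
If $(W_n)$ is as in Theorem~\ref{thm:intro}, then $(|W_n|)$ is not
realizable.
\end{theorem}

\section{Preliminaries on real elliptic sequences}\label{sec:prelim}

\begin{definition}
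A \emph{real elliptic sequence} is a real solution of~\eqref{eq:rec} with
$W_0=0$, $W_1=1$ and $W_n\ne0$ for all $n\ge1$. A solution
of~\eqref{eq:rec} is \emph{nonsingular} if $W_2$, $W_3$ and
\begin{multline}\label{eq:disc}
  \Disc(W)=W_4(W_4+W_2^5)^3+16W_2^4W_3^6\\
   +W_2^2W_3^3(8W_4^2-20W_2^5W_4-W_2^{10})
\end{multline}
are all nonzero. (This is the polynomial of \cite[Definition~2]{SS}, with
its terms grouped.)
\end{definition}

\begin{remark}\label{rem:zero}
In~\cite{SS} the sequence is assumed to be unbounded, and its terms are
treated as nonzero. We do not need unboundedness. The condition $W_n\ne0$
loses nothing, since the right sides of \eqref{eq:I} and~\eqref{eq:II} are
$\pm1$. It has to be assumed, however, because the EDS beginning
$1,1,2,0,-8,\dots$ is both nonsingular and unbounded.
\end{remark}

\begin{definition}
A \emph{model} of a real elliptic sequence $(W_n)$ is an elliptic curve
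$E/\RR$ in Weierstrass form, together with a point $P\in E(\RR)$ of
infinite order, such that \eqref{eq:key} holds for all $n\ge1$.
\end{definition}

The left side of~\eqref{eq:key} is unchanged by inversion, so a sequence
and its inverse have the same models.

\section{Elliptic sequences and elliptic curves}

\begin{proposition}\label{prop:model}
Every nonsingular real elliptic sequence has a model, namely $P=(0,0)$ on
the curve
\begin{gather*}
  E: y^2+a_1xy+a_3y=x^3+a_2x^2,\\
  a_1=\frac{W_4+W_2^5}{W_2^2W_3},\qquad
  a_2=\frac{W_3}{W_2^2},\qquad a_3=W_2.
\end{gather*}
\end{proposition}

\begin{proof}
The discriminant of $E$ is $-\Disc(W)/(W_2^8W_3^3)\ne0$; the substitution
is written out in Appendix~\ref{app}. Put $x_n=-W_{n-1}W_{n+1}/W_n^2$,
which is nonzero for $n\ge2$. We must show that $nP$ is an affine point
with $x(nP)=x_n$ for all $n\ge1$. Taking $n=2$ in~\eqref{eq:rec} and
dividing by $W_m^2$ gives
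\begin{equation}\label{eq:xrec}
  x_{m-1}\,x_m^2\,x_{m+1}=-a_3^2(x_m+a_2)\qquad\text{for $m\ge3$.}
\end{equation}

Let $Q=(\xi,\eta)\in E$ with $\xi\ne0$. The line through $P$ and $Q$ is
$y=\lambda x$ with $\lambda=\eta/\xi$. It meets $E$ where
\[
  x\bigl(x^2+(a_2-a_1\lambda-\lambda^2)x-a_3\lambda\bigr)=0.
\]
Thus $Q+P$ is affine, the three roots are $0$, $\xi$ and $x(Q+P)$, and
\begin{equation}\label{eq:chord}
  x(Q+P)=-a_3\eta/\xi^2.
\end{equation}
We have $-Q=(\xi,\eta')$ with $\eta\eta'=-\xi^2(\xi+a_2)$. Multiplying the
formulas~\eqref{eq:chord} for $Q$ and $-Q$ gives
\begin{equation}\label{eq:Qrec}
  x(Q-P)\,x(Q)^2\,x(Q+P)=-a_3^2\bigl(x(Q)+a_2\bigr).
\end{equation}

The tangent at $P$ is $y=0$, which meets $E$ again at $(-a_2,0)$. Hence
\[
  2P=(-a_2,\ a_1a_2-a_3)=(x_2,\ W_4/W_2^4),
\]
and \eqref{eq:chord} gives $x(3P)=-W_2W_4/W_3^2=x_3$. So the claim holds
for $n\le3$. It follows for all $n$ by induction, on comparing
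\eqref{eq:xrec} with \eqref{eq:Qrec} at $Q=mP$.
\end{proof}

\begin{remark}\label{rem:ward}
Theorem~\ref{thm:main} will be proved for every model. In~\cite{SS} it is
stated for a real curve with period lattice $L$ and a real point $P$ with
parameter $z$, chosen so that $W_n=\sigma(nz,L)/\sigma(z,L)^{n^2}$. Any
such pair is a model, so that statement is included in ours. Indeed,
$W_n\ne0$ gives $nz\notin L$, and the standard relation between $\sigma$
and $\wp$ \cite[I.5.6]{ATAEC} gives
\[
  \frac{W_{n-1}W_{n+1}}{W_n^2}
  =\frac{\sigma(nz-z)\,\sigma(nz+z)}{\sigma(nz)^2\,\sigma(z)^2}
  =\wp(z)-\wp(nz).
\]
This remark serves only to match the two statements.
\end{remark}

\section{The sign of a real elliptic sequence}

Let $E/\RR$ be an elliptic curve in Weierstrass form. By
\cite[V.2.3]{ATAEC}, there are a real number $q$ with $0<|q|<1$ and an
isomorphism of complex Lie groups
\[
  \psi:\CC^*/q^\ZZ\longrightarrow E(\CC)
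\]
that commutes with complex conjugation and maps $\RR^*/q^\ZZ$ onto
$E(\RR)$. Fix any such $\psi$.

\begin{theorem}\label{thm:main}
Let $(W_n)$ be a real elliptic sequence with model $(E,P)$. Write
$P=\psi(u)$ with $u\in\RR$, where $q<|u|<1$ if $q>0$, and $q^2<u<1$ if
$q<0$. Then the number $\beta$ in the following table is irrational, and
either $(W_n)$ or its inverse satisfies the indicated formula for all
$n\ge1$.
\begin{center}
\upshape\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
 Case & $E(\RR)$ & Component of $P$ & $\beta$ & Formula\\ \hline\hline
 $q>0$, $u>0$ & disconnected & identity & $\log_q u$
   & \eqref{eq:I}\\ \hline
 $q>0$, $u<0$ & disconnected & nonidentity & $\log_q|u|$
   & \eqref{eq:II}\\ \hline
 $q<0$ & connected & identity & $\frac12\log_{|q|}u$
   & \eqref{eq:I}\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Together with Proposition~\ref{prop:model}, this implies
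Theorem~\ref{thm:intro}. For the proof, put $r=q$ if $q>0$ and $r=q^2$ if
$q<0$, so that $r^\ZZ$ is the set of positive elements of $q^\ZZ$. Put
$X(v)=x(\psi(v))$. Since $x$ determines a point of $E$ up to sign,
\begin{equation}\label{eq:two}
  X(v)=X(w)\iff v\in w^{\pm1}q^\ZZ.
\end{equation}

\begin{lemma}\label{lem:mono}
\textup{(a)} For $t\in\RR\smallsetminus\ZZ$, the number $X(r^t)$ is a
strictly increasing function of $\cos2\pi t$.

\textup{(b)} Suppose that $q>0$. For $t\in\RR$, the number $X(-r^t)$ is a
strictly decreasing function of $\cos2\pi t$, and it is smaller than every
value in~\textup{(a)}.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the path along the real axis from $1$ (excluded) to
$\sqrt r$. If $q>0$, continue it along the upper half of the circle
$|v|=\sqrt r$ to $-\sqrt r$, and then along the real axis to $-1$. The
path avoids $q^\ZZ$, and on it $\bar v$ is $v$ or $q/v$. So $X$ is
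continuous and real on $\Gamma$.

Suppose that $v,w\in\Gamma$ and $X(v)=X(w)$. Then $v\in w^{\pm1}r^\ZZ$
by~\eqref{eq:two}. As $|v|$ and $|w|$ lie in $[\sqrt r,1]$, this forces
$v=w$ or $v=\bar w$. Since $\Gamma$ lies in the closed upper half-plane,
$v=w$ in either case. Thus $X$ is injective, hence strictly monotone,
along $\Gamma$. It tends to $+\infty$ at the start, because $x$ has a pole
at $\psi(1)$ and is bounded below on $E(\RR)$. So $X$ strictly decreases
along $\Gamma$.

The first piece of $\Gamma$ is $r^t$ with $t$ going from $0$ to $\frac12$,
and the third is $-r^t$ with $t$ going from $\frac12$ back to $0$. This
proves the lemma for $t$ in that range, which suffices because
$X(\pm r^t)$ and $\cos2\pi t$ are even in $t$ and have period~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second and third columns of the table are read off from
$E(\RR)\cong\RR^*/q^\ZZ$. In every row $|u|=r^\beta$ with $0<\beta<1$. If
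$\beta$ were rational, some power of $u$ would lie in $q^\ZZ$ and $P$ would
have finite order. So $\beta$ is irrational, and
\[
  s_n:=(-1)^{\lfloor n\beta\rfloor}=\sign(\sin\pi n\beta)
  \qquad\text{for $n\ge1$.}
\]

Let $\epsilon_n$ be the sign that the table predicts for $W_n$. It is
enough to show that
\begin{equation}\label{eq:goal}
  \sign\bigl(X(u)-X(u^n)\bigr)=\epsilon_{n-1}\epsilon_{n+1}
  \qquad\text{for $n\ge2$.}
\end{equation}
Indeed, the left side is $\sign(W_{n-1}W_{n+1})$ by~\eqref{eq:key}, so
\eqref{eq:goal} says that $\epsilon_n\sign(W_n)$ depends only on the
parity of $n$. Its value for odd $n$ is $\epsilon_1\sign(W_1)=1$, and its
value for even $n$ is reversed by inversion.

\smallskip\noindent\textbf{Case I}: $u>0$.
Here $\epsilon_n=s_n$ and $u^n=r^{n\beta}$. By Lemma~\ref{lem:mono}(a),
the difference $X(u)-X(u^n)$ has the sign of
$\cos2\pi\beta-\cos2\pi n\beta$. By~\eqref{eq:trig}, that sign is
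$s_{n-1}s_{n+1}$.

\smallskip\noindent\textbf{Case II}: $u<0$.
Here $q>0$ and $u^n=(-1)^nr^{n\beta}$. By Lemma~\ref{lem:mono}(b)
and~\eqref{eq:trig}, the sign of $X(u)-X(u^n)$ is $-1$ for even $n$ and
$-s_{n-1}s_{n+1}$ for odd $n$. These are the values of
$\epsilon_{n-1}\epsilon_{n+1}$ given by~\eqref{eq:II}.
\end{proof}

\begin{remark}
Since $\lfloor n(1-\beta)\rfloor=n-1-\lfloor n\beta\rfloor$, replacing
$\beta$ by $1-\beta$ multiplies the right sides of \eqref{eq:I}
and~\eqref{eq:II} by $(-1)^{n-1}$. So in Theorem~\ref{thm:intro}, where
$\beta$ is not prescribed, one never has to pass to the inverse.
\end{remark}

\section{A numerical example}

\begin{example}
For the sequence of Example~\ref{ex:37}, the point $P=(0,0)$ is on the
nonidentity component and $\beta=0.31054\ldots$; see \cite[\S5]{SS}. We
list the first odd multiples of $P$ in order of the distance $\|n\beta\|$
from $n\beta$ to $\ZZ$.
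\[
\begin{array}{|c||c|c|c|c|c|}\hline
 n & 3 & 7 & 9 & 1 & 5\\ \hline
 \|n\beta\| & 0.068 & 0.174 & 0.205 & 0.311 & 0.447\\ \hline
 x(nP) & -1 & -5/9 & -20/49 & 0 & 1/4\\ \hline
 W_{n-1}W_{n+1} & 1 & 5 & 20 & 0 & -1\\ \hline
\end{array}
\]
The values $x(nP)$ increase from left to right, as
Lemma~\ref{lem:mono}(b) requires, and $W_{n-1}W_{n+1}$ changes sign at the
column of $P$ itself.
\end{example}

\section{Signs and realizability}\label{sec:real}

We follow the strategy of \cite[\S6]{SS}, which is to compare $W_{2^k}$
with $|W_{2^k}|$ modulo~$4$. Their periodicity lemma is replaced by the
doubling of a block of consecutive terms, a device from Shipsey's
algorithm for computing $W_n$~\cite{Shipsey}.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Suppose that a map realizes $(|W_n|)$. For $k\ge1$ it has
$|W_{2^k}|-|W_{2^{k-1}}|$ points of exact period $2^k$, so this number is
divisible by $2^k$. Hence $W_2$ is odd, and
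\begin{equation}\label{eq:mod4}
  W_{2^k}\equiv\sign(W_{2^k})\,|W_2|\pmod4\qquad\text{for $k\ge1$.}
\end{equation}
Two special cases of~\eqref{eq:rec} are
\begin{align*}
  W_{2j+1}&=W_{j+2}W_j^3-W_{j-1}W_{j+1}^3,\\
  W_2W_{2j}&=W_j(W_{j+2}W_{j-1}^2-W_{j-2}W_{j+1}^2).
\end{align*}
As $W_2$ is odd, they show that for $n\ge4$ the block
\[
  B_n=(W_{n-3},\dots,W_{n+3})\bmod4
\]
determines $B_{2n}$, by a rule independent of $n$. There are finitely many
possible blocks, so $W_{2^k}\bmod4$ is eventually periodic in $k$.
By~\eqref{eq:mod4}, so is $\sign(W_{2^k})$.

For $k\ge2$, both formulas of Theorem~\ref{thm:intro} give this sign, up
to a fixed factor $\pm1$, as $(-1)^{\lfloor2^k\beta\rfloor}$. The residue
$\lfloor2^k\beta\rfloor\bmod2$ is the $k$th binary digit of $\beta$. So the
irrational number $\beta$ has an eventually periodic binary expansion,
which is absurd.
\end{proof}

\appendix

\section{The discriminant of the associated curve}\label{app}

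Put $A=W_2^4$, $S=W_4/W_2+A$ and $w=W_3$. For the curve of
Proposition~\ref{prop:model}, the usual quantities \cite[III.1]{AEC} are
\[
  b_2=\frac{S^2+4w^3}{W_2^2w^2},\qquad b_4=\frac Sw,\qquad
  b_6=W_2^2,\qquad b_8=w.
\]
From $\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6$ we get
\begin{align*}
  -Aw^3\Delta&=(S^2+4w^3)^2+8AS^3+27A^2w^3-9AS(S^2+4w^3)\\
   &=(S-A)S^3+16w^6+w^3\bigl(8(S-A)^2-20A(S-A)-A^2\bigr).
\end{align*}
Since $S-A=W_4/W_2$, multiplying the last line by $A$
gives~\eqref{eq:disc}. Thus $\Disc(W)=-W_2^8W_3^3\Delta$.

\end{document}
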